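# On the Poincaré bundle over subvarieties of dual abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple complex abelian variety and let $V\subset A$, $W\subset \hat A$ be closed subschemes with arbitrary singularities. We show that the Poincaré bundle on $V\times W$ is $q$-ample if and only if $q\ge \max(\dim V,\dim W)$. This property characterizes simple abelian varieties. We also prove a sharp uncertainty principle for complexes on any abelian variety. In particular, the dimensions of the supports of a nonzero complex and of its Fourier–Mukai transform add up to at least $\dim A$.

## Introduction

In [CH], Chen and Hacon obtain an effective form of Kawamata's theorem [Ka] on the Albanese map. They combine vanishing theorems with the principle that a sheaf on an abelian variety $A$ is controlled by the cohomology of its twists by $\hat A=\mathrm{Pic}^0(A)$. Their motivation was Ueno's Conjecture K and the conjecture $C_{n,m}$. The latter is known over abelian varieties [CP]. Recent preprints give it in general [O], as well as the existence of good minimal models [LA], which implies Conjecture K.

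The present paper is more modest in scope, and it settles no conjecture of classification theory. It concerns the Fourier–Mukai principle behind [CH], and asks what remains of it when the twists range only over a subvariety of $\hat A$.

Let $g=\dim A$ and let $\mathcal P$ be the Poincaré bundle. The starting point is:

**Theorem (Mumford [Mu]).** *For $n\ne0$, the cohomology of $\mathcal P^{n}$ on $A\times \hat A$ is concentrated in degree $g$.*

This computation underlies Mukai's equivalence [M], and hence the approach of Hacon [H] and Pareschi–Popa [PP] to the generic vanishing theorems of [GL].

Recall that a line bundle $\mathcal L$ on a projective scheme is *$q$-ample* if for every coherent sheaf $\mathcal M$ one has $H^i(\mathcal M\otimes \mathcal L^n)=0$ for $i>q$ and $n\gg0$. We write $\mathrm{amp}(\mathcal L)$ for the least such $q\geq 0$. For $V\subset A$ and $W\subset\hat A$, the theorems of Grothendieck and of Andreotti–Grauert [AG] give
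$$\mathrm{amp}(\mathcal P|_{V\times W})\le \min(\dim V+\dim W,\ g).$$
We determine the exact value. Call $V$ *totally nondegenerate* if every subvariety of $V$ is geometrically nondegenerate in the sense of Ran (see 1.1). If $A$ is simple, this holds for every $V$.

**Theorem 1.** *Let $V\subset A$ and $W\subset \hat A$ be nonempty closed subschemes, with $V$ totally nondegenerate. Then*
$$\mathrm{amp}(\mathcal P|_{V\times W})=\max(\dim V,\dim W).$$

For two curves this follows from the Hodge index theorem. In higher dimension the curvature of $\mathcal P$ degenerates wherever the tangent spaces of $V$ and $W$ pair degenerately, and the theorem says that this degeneration is invisible in cohomology. The main point of the proof is that any $\dim V$ independent holomorphic one-forms on $A$ define a Kähler class near $V$.

**Corollary 2.** *$A$ is simple if and only if the formula of Theorem 1 holds for all $V$ and $W$.*

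For varieties mapping to $A$, such as irregular varieties with simple Albanese variety, we obtain:

**Corollary 3.** *Let $A$ be simple, and let $f:X\to A$ and $f':Y\to\hat A$ be morphisms from projective varieties. Let $e$ and $e'$ be the largest dimensions of their fibers. Then*
$$\mathrm{amp}\big((f\times f')^*\mathcal P\big)=\max(\dim X+e',\ \dim Y+e).$$

The next statement extends Mumford's theorem to subvarieties. Its second part is a Serre vanishing theorem for Picard bundles, that is, for duals of transforms of sheaves supported on subvarieties.

**Corollary 4.** *Let $A$ be simple. Let $\mathcal G$ be a Cohen–Macaulay sheaf of pure dimension $d$ on $\hat A$, and $\mathcal F$ a coherent sheaf on $A$.*

(1) *If $\mathcal F$ is Cohen–Macaulay of pure dimension $d$, then $H^i((\mathcal F\boxtimes\mathcal G)\otimes\mathcal P^n)=0$ for $i\ne d$ and $|n|\gg0$.*

(2) *Suppose $\mathcal G$ satisfies I.T. with index $0$, and let $\mathcal E$ be the dual of its transform. If $\dim\mathrm{Supp}\,\mathcal F\le d$, then for $n\gg0$ the sheaf $\mathcal F\otimes n_A^*\mathcal E$ is globally generated and has no higher cohomology.*

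Our second theorem holds on every abelian variety. For $F\in D^b(A)$ put
$$V^*(F)=\{P\in\hat A\mid H^i(A,F\otimes P)\neq0\text{ for some }i\}.$$
A basic tool of [CH, §1.2] is that $V^*(F)$ is nonempty when $F\neq0$. We make this quantitative, simultaneously for all twists by a polarization.

**Theorem 5.** *Let $L$ be ample on $A$ and let $0\ne F\in D^b(A)$. For $t\in\mathbb Z$ put $c_t=\mathrm{codim}\,V^*(F\otimes L^t)$. Then*
$$\mathrm{codim}\,\mathrm{Supp}\,F+\sum_{t\in\mathbb Z}c_t\ \le\ g .$$
*If equality holds, the total cohomological rank function of $F$ (see 1.3) is a constant multiple of $\prod_t|x-t|^{c_t}$.*

The bound is attained by exterior products of line bundles and points on a product of elliptic curves. It implies that a complex with no cohomology against $g+1$ distinct powers of $L$ is zero.

When the Hilbert polynomial of $F$ is nonzero, for instance when $F$ is a sheaf, the inequality can be read off from Riemann–Roch. The content of Theorem 5 is that no numerical hypothesis is needed. Sheaves whose support and transform have complementary dimensions are studied in [EG]. Our proof combines the rank functions of [BPS] and [JP] with the pure resolutions of Eisenbud and Schreyer [ES].

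**Corollary 6.** *Let $X$ be a smooth projective variety and $K\in D^b(X)$. The set of $P\in\mathrm{Pic}^0(X)$ with $H^*(X,K\otimes P)\ne0$ is either empty or of dimension at least $q(X)-\dim \mathrm{alb}_X(X)$.*

We have not been able to remove the hypothesis on $V$ from Theorem 1. If $B\subset A$ is an abelian subvariety and $B^\perp=\mathrm{Pic}^0(A/B)$, then $\mathcal P$ is numerically trivial on the translates of $B\times B^\perp$. This gives one inequality in the following question, which we leave open.

**Question.** For arbitrary $V$ and $W$, is $\mathrm{amp}(\mathcal P|_{V\times W})$ the maximum of
$$\dim (V\cap(x+B))+\dim (W\cap(y+B^\perp))$$
over all abelian subvarieties $B\subset A$ and all $x\in V$, $y\in W$?

## 0. Conventions and Notations

(0.1) We work over $\mathbb C$. Varieties are reduced and irreducible. Multiplication by $n$ on $A$ is denoted $n_A$.

(0.2) Real $(1,1)$-forms are identified with Hermitian forms. Curvature is normalized so that multiplying a metric by $e^{-\varphi}$ adds the Levi form $\mathrm{Lev}\,\varphi$.

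(0.3) $T$ is the tangent space of $A$ at the origin, with a fixed Hermitian inner product. For a subspace $S\subset T$, $\pi_S$ is the orthogonal projection onto $S$.

(0.4) $\Phi:D^b(A)\to D^b(\hat A)$ is the Fourier–Mukai transform. By base change, $V^*(F)=\mathrm{Supp}\,\Phi(F)$. A sheaf satisfies I.T. with index $0$ if none of its twists by $\mathrm{Pic}^0$ has higher cohomology.

## 1. Preliminaries

### 1.1 Subvarieties of abelian varieties

A $k$-dimensional subvariety $Z\subset A$ is *geometrically nondegenerate* if no nonzero decomposable holomorphic $k$-form on $A$ vanishes identically on $Z_{\rm reg}$. Equivalently, $\dim(Z+B)=\min(g,k+\dim B)$ for every abelian subvariety $B$ (see [R, §II] and [D]). In particular, every subvariety of a simple abelian variety is geometrically nondegenerate.

The tangent space of $\hat A$ is the space of antilinear forms on $T$. The bundle $\mathcal P$ has a metric whose curvature is a positive multiple of $(v,l)\mapsto 2\,\mathrm{Re}\,l(v)$ [BL, §2.5]. We identify this tangent space with $T$ in such a way that the curvature is
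$$(v,u)\longmapsto 2\,\mathrm{Re}\langle u,v\rangle. \tag{1}$$

We will use the following singular version of the theorem of Demailly and Păun [DP].

**Theorem 1.1.1 (Collins–Tosatti [CT]).** *Let $(M,\omega)$ be a Kähler manifold, $V\subset M$ a compact analytic subset and $\alpha$ a closed real $(1,1)$-form. Suppose that $\int_Z\alpha^j\wedge\omega^{\dim Z-j}>0$ for every irreducible analytic $Z\subset V$ and every $1\le j\le\dim Z$. Then there is a smooth function $\varphi$ on a neighborhood of $V$ such that $\alpha+\mathrm{Lev}\,\varphi$ is positive definite there.*

### 1.2 Partial ampleness

The restriction of a $q$-ample bundle to a closed subscheme is $q$-ample. By filtering coherent sheaves, $q$-ampleness may be checked on the reduced irreducible components. By taking left resolutions, it suffices to test it against line bundles $\mathcal M$.

**Theorem 1.2.1 (Andreotti–Grauert [AG]).** *Let $X$ be a closed subvariety of a projective manifold $M$, and $\mathcal L$ a Hermitian line bundle on $M$. Suppose that at each $x\in X$ the curvature of $\mathcal L$ is positive definite on a subspace of $T_xM$ of codimension at most $q$. Then $\mathcal L|_X$ is $q$-ample.*

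Indeed, the squared norm makes the total space of $\mathcal L^{-1}|_X$ a strongly $(q+1)$-convex space. By the finiteness theorem of [AG], the pullback of a coherent sheaf $\mathcal M$ has finite-dimensional cohomology in each degree $i>q$. That cohomology contains $\bigoplus_{n\ge0}H^i(X,\mathcal M\otimes\mathcal L^n)$.

**Theorem 1.2.2 (Totaro [T, Theorem 6.3]).** *Let $\mathcal L$ be $q$-ample and $H$ ample on a complex projective scheme $X$. Then there is $\lambda>0$ such that $H^i(X,\mathcal L^n\otimes H^{-j})=0$ for $i>q$, $j\ge1$ and $n\ge\lambda j$.*

**Lemma 1.2.3.** *Let $\mathcal L$ be $q$-ample on $X$ and let $\mathcal M$ be a line bundle. Let $\bigoplus_{j\ge0}\mathcal A_j$ be a graded $\mathcal O_X$-algebra with $\mathcal A_0=\mathcal O_X$, generated by the coherent sheaf $\mathcal A_1$. Then there is $\lambda$ such that*
$$H^i(X,\mathcal M\otimes\mathcal A_j\otimes\mathcal L^n)=0\qquad\text{for } i>q,\ \ n\ge\lambda(j+1).$$

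*Proof.* Choose $H$ ample with $\mathcal A_1\otimes H$ globally generated. Then $\bigoplus_j\mathcal M\otimes\mathcal A_j$ is a finitely generated graded module over $\mathcal S=\mathrm{Sym}((H^{-1})^{\oplus r})$ for some $r$. Resolve it by finite sums of modules $\mathcal S(-j_0)\otimes H^{-k}$ with $j_0\ge0$ and $k\ge1$. In degree $j$, the first $\dim X+1$ terms are sums of bundles $H^{-l}$ with $1\le l\le j+C$, where $C$ does not depend on $j$. Now apply Theorem 1.2.2. $\square$

**Lemma 1.2.4.** *Let $Z$ be a projective variety, $f:Z\to A$ a morphism and $Q\in\mathrm{Pic}^0(A)$. Then $\mathrm{amp}(f^*Q)=\dim Z$.*

*Proof.* Choose a line bundle $\mathcal M_0$ with a nonzero map to the dualizing sheaf $\omega_Z$, and put $\mathcal M=\mathcal M_0\otimes f^*L^{-2}$ with $L$ ample. Since $L^2\otimes Q^{-n}$ is globally generated, $\mathrm{Hom}(\mathcal M\otimes f^*Q^n,\omega_Z)\neq0$. By duality, $H^{\dim Z}(Z,\mathcal M\otimes f^*Q^n)\ne0$ for all $n$. $\square$

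### 1.3 Rank functions and pure resolutions

Let $L$ be ample, $F\in D^b(A)$ and $x\in\mathbb Q$. Choose $N\geq 1$ with $N^2x\in\mathbb Z$, and put
$$h_F(x)=N^{-2g}\sum_i h^i(A,N_A^*F\otimes L^{N^2x}\otimes P),\qquad P\in\hat A\ \text{general}.$$
This does not depend on $N$ ([BPS], [JP]). Let $\phi_L:A\to\hat A$ be the isogeny defined by $L$. The transformation formula [JP, Proposition 2.3] gives, for $x>0$,
$$h_F(-1/x)=\frac{1}{x^g\chi(L)}\,h_{\phi_L^*\Phi(F)}(x). \tag{2}$$

**Theorem 1.3.1 (Eisenbud–Schreyer [ES]).** *Let $e_0>\dots>e_{a+1}$ be integers and $R=\mathbb C[z_0,\dots,z_a]$. There is a nonzero graded $R$-module of finite length with a free resolution*
$$0\to R(e_{a+1})^{\beta_{a+1}}\to\dots\to R(e_0)^{\beta_0}.$$
*The $\beta_i$ are proportional to $\prod_{j\ne i}|e_i-e_j|^{-1}$.*

The last assertion is the formula of Herzog and Kühl.

## 2. Vanishing Theorems

We first construct Kähler potentials depending on a point of a Grassmannian.

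**Lemma 2.1.** *Let $V\subset A$ be a totally nondegenerate subvariety, and let $\dim V\le d\le g$. There are a smooth function $\psi:A\times \mathrm{Gr}(d,T)\to\mathbb R$ and a constant $c>0$ such that*
$$|\pi_Sv|^2+\mathrm{Lev}_x\,\psi(x,S)(v)\ \ge\ c\,|v|^2$$
*for all $x\in V$, $S\in\mathrm{Gr}(d,T)$ and $v\in T$.*

*Proof.* Fix $S$, and let $\alpha_S$ be the translation invariant semipositive form $|\pi_Sv|^2$. Let $Z\subset V$ be a subvariety of dimension $k\ge1$, and choose $S'\subset S$ of dimension $k$. Since $Z$ is geometrically nondegenerate, $\pi_{S'}$ is injective on $T_zZ$ for general $z$. Hence $\alpha_S$ is positive definite on $T_zZ$, and all the integrals in Theorem 1.1.1 are positive. After multiplying by a cutoff function, we get a smooth $\varphi_S$ on $A$ with $\alpha_S+\mathrm{Lev}\,\varphi_S>0$ at every point of $V$.

By compactness of $V$, the same function works for all subspaces near $S$. So there are $c>0$, a finite open cover $\{U_k\}$ of $\mathrm{Gr}(d,T)$ and functions $\varphi_k$ such that $\alpha_S+\mathrm{Lev}\,\varphi_k\ge c|\cdot|^2$ along $V$ for all $S\in U_k$. Take $\psi(x,S)=\sum_k\rho_k(S)\varphi_k(x)$, where $\{\rho_k\}$ is a subordinate partition of unity. $\square$

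Now let $W\subset\hat A$ be a subvariety of dimension $d\ge1$. Choose a projective resolution $\mu:\tilde W\to W$ on which the Gauss map extends to a morphism $\gamma:\tilde W\to\mathrm{Gr}(d,T)$. By continuity,
$$d\mu(T_y\tilde W)\subset\gamma(y)\qquad\text{for all }y\in\tilde W. \tag{3}$$
The morphism $\mu$ is the blow-up of a nonzero ideal $J\subset\mathcal O_W$ [Ha, II.7.17]. Write $J\mathcal O_{\tilde W}=\mathcal O(-E)$. This line bundle is $\mu$-ample.

**Proposition 2.2.** *Let $V\subset A$ be a totally nondegenerate subvariety with $\dim V\le d$. For all $m\gg0$, the line bundle $\mathcal P^m\otimes\mathcal O(-E)$ is $d$-ample on $V\times\tilde W$.*

*Proof.* The tensor product of $\mathcal O(-E)$ with the pullback of a sufficiently ample line bundle on $\hat A$ is ample. So $\mathcal O(-E)$ has a metric, with curvature $\eta$, such that
$$\|w\|^2:=\eta(w)+m_0|d\mu(w)|^2$$
is positive definite on $\tilde W$ for some $m_0\ge1$.

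Let $\psi$ be as in Lemma 2.1 and put $\Psi(x,y)=\psi(x,\gamma(y))$ on $A\times\tilde W$. By compactness there is a constant $C$ with
$$\mathrm{Lev}\,\Psi(v,w)\ \ge\ \mathrm{Lev}_x\,\psi(x,\gamma(y))(v)-C|v|\,\|w\|-C\|w\|^2 .$$
Let $m\ge m_0$ and $0<\varepsilon\le1$. Multiply the product metric on $\mathcal P^m\otimes\mathcal O(-E)$ by $e^{-\varepsilon\Psi}$. By (1), the curvature becomes
$$\Xi(v,w)=2m\,\mathrm{Re}\langle d\mu(w),v\rangle+\eta(w)+\varepsilon\,\mathrm{Lev}\,\Psi(v,w).$$

Fix $(x,y)\in V\times\tilde W$, put $S=\gamma(y)$, and consider
$$\Lambda=\{(v,w)\in T\oplus T_y\tilde W\ \mid\ \pi_Sv=d\mu(w)\}.$$
By (3), $\Lambda$ is the kernel of a complex linear map onto $S$, so it has codimension $d$. On $\Lambda$ we have
$$2\,\mathrm{Re}\langle d\mu(w),v\rangle=2\,\mathrm{Re}\langle d\mu(w),\pi_Sv\rangle=|\pi_Sv|^2+|d\mu(w)|^2 .$$
Therefore, on $\Lambda$,
$$\begin{aligned}\Xi(v,w)&\ge \varepsilon\big(|\pi_Sv|^2+\mathrm{Lev}_x\psi(x,S)(v)\big)+\|w\|^2-\varepsilon C|v|\,\|w\|-\varepsilon C\|w\|^2\\ &\ge \varepsilon c|v|^2-\varepsilon C|v|\,\|w\|+(1-\varepsilon C)\|w\|^2 .\end{aligned}$$
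This is positive definite as soon as $\varepsilon C^2<4c(1-\varepsilon C)$, a condition independent of $(x,y)$. We conclude by Theorem 1.2.1. $\square$

The next proposition removes the divisor $E$.

**Proposition 2.3.** *Let $V$ and $W$ be as in Proposition 2.2. Suppose that $\mathcal P$ is $d$-ample on $V\times Z$ for every proper closed subscheme $Z\subset W$. Then $\mathcal P$ is $d$-ample on $V\times W$.*

*Proof.* Let $\mathcal M$ be a line bundle on $V\times W$, and let $Z$ be the subscheme defined by $J$. Apply Lemma 1.2.3 on $V\times Z$, with $\mathcal A_j=\mathcal O_V\boxtimes J^j/J^{j+1}$. We obtain $\lambda$ such that
$$H^i(\mathcal M\otimes\mathcal A_j\otimes\mathcal P^n)=0\qquad\text{for }i>d,\ \ n\ge\lambda(j+1).$$
Fix $m\ge\lambda$ large enough for Proposition 2.2, and write $n=mk+r$ with $0\le r<m$. Filtering $\mathcal O_W/J^k$ by the powers of $J$ gives
$$H^i\big(\mathcal M\otimes(\mathcal O_V\boxtimes\mathcal O_W/J^k)\otimes\mathcal P^n\big)=0\qquad\text{for }i>d. \tag{4}$$

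For $k\gg0$ we have $\mu_*\mathcal O(-kE)=J^k$, and the higher direct images vanish. Hence
$$H^i\big(V\times W,\ \mathcal M\otimes(\mathcal O_V\boxtimes J^k)\otimes\mathcal P^n\big)=H^i\big(V\times\tilde W,\ \mathcal M\otimes\mathcal P^r\otimes(\mathcal P^m(-E))^k\big).$$
There are finitely many values of $r$. So by Proposition 2.2 the right side vanishes for $i>d$ and $k\gg0$. Together with (4), this gives $H^i(\mathcal M\otimes\mathcal P^n)=0$ for $i>d$ and $n\gg0$. $\square$

When $\dim V>\dim W$ we cut by hyperplanes, as in Küronya's work [Kü].

**Lemma 2.4.** *Let $V,W$ be projective varieties, $D\subset V$ a very ample effective divisor and $\mathcal L$ a line bundle on $V\times W$. If $q\ge\dim W$ and $\mathcal L$ is $q$-ample on $D\times W$, then $\mathcal L$ is $(q+1)$-ample.*

*Proof.* Let $\mathcal M$ be a line bundle and put $\mathcal M(k)=\mathcal M\otimes\mathcal O_V(kD)$. Choose $r$ sections generating $\mathcal O_V(D)$. There is $n_0$ such that
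$$H^i(D\times W,\mathcal M(k)\otimes\mathcal L^n)=0\qquad\text{for } i>q,\ \ n\ge n_0, \tag{5}$$
whenever $-r\le k\le-1$. The Koszul complex of the $r$ sections is a left resolution of $\mathcal M(k)$ by sums of $\mathcal M(k-1),\dots,\mathcal M(k-r)$. By induction, (5) holds for all $k\ge0$ with the same $n_0$.

It follows that for $i>q+1$, $n\ge n_0$ and $k\geq 0$, the map
$$H^i(V\times W,\mathcal M\otimes\mathcal L^n)\longrightarrow H^i(V\times W,\mathcal M(k)\otimes\mathcal L^n)$$
is injective. Fix $n$ and take $k\gg0$. By relative Serre vanishing, the target is the $i$-th cohomology of a sheaf on $W$. It vanishes because $i>\dim W$. $\square$

Finally, we show that rank functions obey the inequality that Lagrange interpolation gives for the absolute value of a polynomial.

**Proposition 2.5.** *Let $0\neq F\in D^b(A)$ and $a=\dim\mathrm{Supp}\,F$. Let $x_0,\dots,x_{a+1}$ be distinct rational numbers. For $1\le i\le a+1$ put*
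$$\ell_i(x)=\prod_{j\ge1,\ j\ne i}\frac{x-x_j}{x_i-x_j}.$$
*Then*
$$h_F(x_0)\le\sum_{i=1}^{a+1}|\ell_i(x_0)|\,h_F(x_i).$$

*Proof.* Choose $N$ such that all $e_i=N^2x_i/3$ are integers. The bundle $H=L^3$ is very ample, so it has sections $s_0,\dots,s_a$ with no common zero on $\mathrm{Supp}\,N_A^*F$.

Apply Theorem 1.3.1 to the $e_i$, arranged in decreasing order, and substitute $s_j$ for $z_j$. We obtain a complex $K^\bullet$ on $A$ whose terms are the bundles $(H^{e_i})^{\oplus\beta_i}$. The module being resolved has finite length, so $K^\bullet$ is exact wherever some $s_j$ is nonzero. Hence $N_A^*F\otimes K^\bullet=0$ in $D^b(A)$.

For $P\in\hat A$, the spectral sequence with $E_1^{p,q}=H^q(A,N_A^*F\otimes K^p\otimes P)$ therefore converges to zero. Its differentials join different columns. So the total dimension of any one column is at most the sum of the dimensions of the others. Taking $P$ general and dividing by $N^{2g}$, we get
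$$\beta_0h_F(x_0)\le\sum_{i\ge1}\beta_ih_F(x_i).$$
By the Herzog–Kühl formula, $\beta_i/\beta_0=|\ell_i(x_0)|$. $\square$

## 3. Proof of Theorems

*Proof of Theorem 1.* On $V\times\{y\}$, the bundle $\mathcal P$ is the restriction of an element of $\mathrm{Pic}^0(A)$. Similarly, on $\{x\}\times W$ it is the restriction of an element of $\mathrm{Pic}^0(\hat A)$. Lemma 1.2.4 gives $\mathrm{amp}(\mathcal P|_{V\times W})\ge\max(\dim V,\dim W)$.

For the opposite inequality we use induction on $\dim V+\dim W$. The case where both dimensions are zero is trivial. Closed subschemes of $V$ are again totally nondegenerate, and by 1.2 we may assume that $V$ and $W$ are varieties.

Suppose $\dim V\le\dim W=d$. By induction, $\mathcal P$ is $d$-ample on $V\times Z$ for every proper closed subscheme $Z\subset W$. So Proposition 2.3 applies.

Suppose $\dim V>\dim W$. Let $D\subset V$ be a very ample effective divisor. By induction, $\mathcal P$ is $(\dim V-1)$-ample on $D\times W$. So Lemma 2.4 applies. $\square$

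**Remark.** Since $\mathcal P^{-1}=(1\times(-1))^*\mathcal P$, the same formula holds for $\mathcal P^{-1}$.

*Proof of Corollary 2.* If $A$ is simple, use 1.1 and Theorem 1. Otherwise, let $B$ be a nonzero proper abelian subvariety. Then $\mathcal P$ is trivial on $B\times B^\perp$. Its amplitude there is $g$, which exceeds $\max(\dim B,\dim B^\perp)$. $\square$

*Proof of Corollary 3.* For the lower bound, apply Lemma 1.2.4 to the product of $X$ with an $e'$-dimensional component of a fiber of $f'$, and symmetrically.

For the upper bound, let $V_i\subset A$ and $W_j\subset\hat A$ be the closed sets over which the fibers of $f$ and $f'$ have dimension at least $i$ and $j$ respectively. Here $0\le i\le e$ and $0\le j\le e'$. We have $\dim V_i\le\dim X-i$ and $\dim W_j\le\dim Y-j$.

Let $\mathcal M$ be coherent on $X\times Y$. The sheaf $R^k(f\times f')_*\mathcal M$ has a finite filtration whose quotients are supported on products $V_i\times W_j$ with $i+j\ge k$. By Theorem 1, for $n\gg0$ such a quotient contributes to the Leray spectral sequence of $\mathcal M\otimes (f\times f')^*\mathcal P^n$ only in total degree at most
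$$k+\max(\dim X-i,\dim Y-j)\ \le\ \max(\dim X+e',\dim Y+e).\qquad\square$$

*Proof of Corollary 4.* For a Cohen–Macaulay sheaf $\mathcal G$ of pure dimension $d$, write $\mathcal G^D=\mathcal Ext^{g-d}(\mathcal G,\mathcal O)$.

(1) Theorem 1 and the Remark give the vanishing for $i>d$. By Serre duality,
$$H^i\big((\mathcal F\boxtimes\mathcal G)\otimes\mathcal P^n\big)^\vee\cong H^{2d-i}\big((\mathcal F^D\boxtimes\mathcal G^D)\otimes\mathcal P^{-n}\big),$$
which gives the vanishing for $i<d$.

(2) Let $p$ and $\hat p$ be the projections of $A\times\hat A$. Grothendieck duality and base change give
$$n_A^*\mathcal E\cong Rp_*(\mathcal P^{-n}\otimes\hat p^*\mathcal G^D)[d].$$
Hence
$$H^i(A,\mathcal F\otimes n_A^*\mathcal E)\cong H^{i+d}\big((\mathcal F\boxtimes\mathcal G^D)\otimes\mathcal P^{-n}\big).$$
This vanishes for $i>0$ and $n\gg0$ by Theorem 1. Apply the same statement to $\mathcal F\otimes H^{-j}$, with $H$ very ample and $1\le j\le d$. It shows that $\mathcal F\otimes n_A^*\mathcal E$ is $0$-regular for $n\gg0$, and hence globally generated. $\square$

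*Proof of Theorem 5.* Put $a=\dim\mathrm{Supp}\,F$. We must show that $\sum_tc_t\le a$.

**Step 1.** *For $t\in\mathbb Z$ and integers $m\to\infty$, we have $h_F(t-1/m)=O(m^{-c_t})$.*

The complex $G=\phi_L^*\Phi(F\otimes L^t)$ has support of dimension $g-c_t$, so $h_G(m)=O(m^{g-c_t})$. Now apply (2) to $F\otimes L^t$.

**Step 2.** *For every sufficiently large integer $x$, we have $h_F(x)>0$.*

For $x\gg0$, the sheaves $\mathcal H^j(F)\otimes L^x$ have no higher cohomology. By semicontinuity the same holds after a general twist by $\hat A$. Thus $h_F(x)=\sum_j\chi(\mathcal H^j(F)\otimes L^x)$, which is positive for $x\gg0$.

**Step 3.** *The inequality.*

Suppose $\sum_tc_t\ge a+1$. Choose integers $0\le b_t\le c_t$ with $\sum_tb_t=a+1$. Fix a large integer $x_0$ with $b_{x_0}=0$. For $m\gg0$, apply Proposition 2.5 with the $a+1$ nodes
$$t-\frac1{jm},\qquad t\in\mathbb Z,\quad 1\le j\le b_t .$$
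Let $x_i$ be a node near $t$. Exactly $b_t-1$ other nodes lie at distance of order $1/m$ from it, and the rest stay at a distance bounded below. So $\ell_i(x_0)=O(m^{b_t-1})$. By Step 1, each term on the right of Proposition 2.5 is $O(1/m)$. Hence $h_F(x_0)=0$, contradicting Step 2.

**Step 4.** *The case of equality.*

Suppose $\sum_tc_t=a$, and put $p(x)=\prod_t(x-t)^{c_t}$. Let $x_0\ne x_1$ be rational numbers which are not roots of $p$. Use as nodes $x_1$ and the $a$ numbers $t-1/(jm)$ with $1\le j\le c_t$. As in Step 3, the latter nodes contribute $O(1/m)$, while $\ell_1(x_0)\to p(x_0)/p(x_1)$. Thus
$$\frac{h_F(x_0)}{|p(x_0)|}\le\frac{h_F(x_1)}{|p(x_1)|}.$$
By symmetry, this ratio is constant. At a root $t$ of $p$ we have $c_t>0$, and so $h_F(t)=0$. $\square$

*Proof of Corollary 6.* The set in question is $V^*(F)$, where $F=R(\mathrm{alb}_X)_*K$. If it is nonempty, then $F\ne0$. Theorem 5 then gives
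$$\mathrm{codim}\,V^*(F)\le\dim\mathrm{Supp}\,F\le\dim\mathrm{alb}_X(X).\qquad\square$$
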